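\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\title{Knots in dense spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is proved that $n^{3/2+\e}$ straight edges on $n$ points of $\R^3$ force
any given knot, link or spatial graph once $n$ is large. The exponent does not
depend on the knot. For graphs embedded in a book, $n^{1+o(1)}$ edges are enough.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and the results}
A large complete graph with straight edges in $\R^3$ contains any prescribed knot.
We study the corresponding Tur\'an problem: how many straight edges on $n$
points force a given knot? In particular, is there a
\emph{universal exponent} less than 2, the same for all knots?
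We prove that every exponent greater than $3/2$ is universal.
For book graphs, and for graphs with vertices on the moment curve,
every exponent greater than 1 is universal, which is best possible.

The key idea is to embed the knot in a book and to realize each page by two
long paths that run side by side to a common end.
A single long path may be knotted, but such a pair can be retracted.

\subsection{Review of earlier work}
By the theorems of Conway and Gordon \cite{CG} and Mader \cite{Mad}, a
spatial graph of large average degree contains \emph{some} non-trivial knot.
Negami \cite{Ne} proved that a \emph{prescribed} knot, link or spatial graph
occurs in every large linear complete graph. His proof passes to points of
the moment curve; see also \cite{RA}.
Miyauchi \cite{Mi} obtained the same conclusion for the complete bipartite graphs $K_{s,s}$.
Together with \cite{KST}, this shows that $O(n^{2-1/s})$ edges force the knot.
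Here $s$ is at least half the stick number of the knot, so these exponents
tend to 2. We know of no better bound in the literature.

The theorem of Kostochka and Pyber \cite{KP} gives small subdivisions of
complete graphs from $n^{1+\e}$ edges, but it does not control their knot types.
For zero-one matrices, the theorem of B.~Janzer, O.~Janzer, Magnan and Methuku
\cite{JJMM} shows that $n^{3/2+o(1)}$ ones force any fixed grid diagram.

\subsection{Motivations}
Linial asked whether a universal exponent exists for homeomorphs of simplicial
complexes. The answer is positive \cite{KLNS, LNY}.
Our question is its analogue with isotopy in place of homeomorphism; we have
not seen this analogue treated before.
A fixed pattern containing a cycle always needs $n^{1+c}$ edges for some $c>0$,
because there are dense graphs of large girth (see \cite{PT} for ordered patterns).
A knot type is a whole family of patterns, and we use this freedom.

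\subsection{Basic definitions}
All objects are piecewise linear.
A \emph{spatial graph} is a finite graph embedded in $\R^3$; knots and links
are special cases. We say that $G$ \emph{contains} $H$ if a subgraph of $G$
is ambient isotopic to $H$ as a subset of $\R^3$.
A spatial graph is \emph{linear} if its edges are straight segments.
After a small perturbation, no four of its vertices are coplanar, and we
always assume this.

A \emph{page} is a half-plane bounded by a fixed oriented axis $\al$.
A \emph{book graph} has its vertices on $\al$, and each of its edges is an arc
in one page that meets $\al$ only at its two distinct ends.
We put
$$[x,y,z,w]=\det(y-x,\,z-x,\,w-x).$$
This function is alternating and is affine in each argument. It is positive when $w$ is reached
from $z$ by a positive rotation through less than $\pi$ about the oriented line $xy$.
Logarithms are to base 2.

\subsection{Extremal theorems}
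Fix a spatial graph $H$ with at least one edge. By Lemma~\ref{book} below, it is isotopic to
a book graph with $t\ge2$ vertices and $k\ge2$ edges.

\begin{theo}\label{main}
For every $\e>0$ there is $C=C(H,\e)$ such that every linear spatial graph
with $n$ vertices and at least $Cn^{3/2+\e}$ edges contains $H$.
The copy of $H$ can be chosen with at most $2k\lceil\log(8k+4)\rceil$ edges.
\end{theo}

\begin{theo}\label{books}
Let a book graph with $n\ge4$ vertices have no multiple edges and not contain $H$.
Then the number of its edges is at most
$$f_H(n)=2(t^2+1)\,n\,(300\log n)^{4k^2\lceil\log\log n\rceil}=n^{1+o(1)}.$$
\end{theo}

\begin{theo}\label{grid}
The bound $f_H(n)$ also holds for linear graphs with vertices on the moment
curve $(x,x^2,x^3)$. If $H$ is a link, then in every $n\times n$ zero-one matrix
with more than $f_H(2n)$ ones, some of the ones are the corners of a grid diagram of $H$.
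\end{theo}

Trees contain no knots, so the exponent 1 in Theorems~\ref{books} and~\ref{grid}
cannot be lowered. We do not know whether $3/2$ can be replaced by 1 in
Theorem~\ref{main}.

\subsection{Plan of the paper}
Section~2 encodes $H$ by a book graph and gives a linear model of it.
In Section~3 we deduce Theorem~\ref{main} from Lemma~\ref{spider} on spiders.
Theorems~\ref{books} and~\ref{grid} are proved in Section~4.
Section~5 contains the proof of Lemma~\ref{spider}.

\section{Book embeddings}

\subsection{The code of a book graph}
Rotating the edges of a book graph slightly, we give each edge its own page.
Number the vertices $1,\dots,t$ along $\al$, and number the edges $1,\dots,k$ in the positive
direction around $\al$. Let edge $j$ join the vertices $a_j$ and $b_j$.
The number $t$ and the list $(a_1,b_1),\dots,(a_k,b_k)$ form the \emph{code} of the graph.
The code determines the graph up to isotopy.

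\subsection{Construction from a plane diagram}
The next construction is due to Dynnikov \cite{Dy} for links. It was extended
to singular knots in \cite{KV} and to all spatial graphs in \cite{Ku}.

\begin{lem}\label{book}
Every spatial graph is isotopic to a book graph.
\end{lem}
\begin{proof}
Take a plane diagram with a vertex on every component.
Draw a simple curve, with both ends at infinity, that passes through every vertex,
crosses every edge, and runs along a short piece of the upper branch at every crossing.
Elsewhere let it be transverse to the diagram.
Straighten this curve to the axis and lift the short pieces into a third page.
Finally, declare all points of the graph on the axis to be vertices.
\end{proof}

From now on a code of $H$ is fixed.

\subsection{A linear model}

\begin{lem}\label{model}
Let points $s_1,\dots,s_t,w_1,\dots,w_k$ satisfy
\begin{equation}\label{sign}
[s_a,s_b,w_i,w_j]>0\qquad\text{whenever }a<b\text{ and }i<j.
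\end{equation}
Then the points $s_a$ and the broken lines $s_{a_j}w_js_{b_j}$ form a graph isotopic to $H$.
\end{lem}
\begin{proof}
Let $i<j$. Since $[s_a,s_b,w_i,w_j]=[w_i,w_j,s_a,s_b]$, the broken line
$s_1s_2\dots s_t$ turns about the line $w_iw_j$ strictly monotonically and
through less than $\pi$ in total.
Hence $[x,y,w_i,w_j]>0$ whenever $x$ precedes $y$ on this broken line.

Slide all the points $s_a$ along the broken line into its first segment, preserving their order.
Condition \eqref{sign} holds throughout, so the graph stays embedded.
At the end all $s_a$ lie on one line. The points $w_1,\dots,w_k$ lie in distinct
pages about this line, in positive order. This is a book graph with the code of $H$.
\end{proof}

\section{Spiders}

\subsection{Clean systems of cells}
The \emph{spider} with $q\ge3$ legs of length $L\ge2$ is the tree with root $o$
whose $i$-th leg is the path $o=(i,0),(i,1),\dots,(i,L)$.
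The vertices of trees will be called \emph{nodes}.
Assign to each node $v$ an open convex set $Q_v\subset\R^3$, its \emph{cell}.
The system of cells is \emph{clean} if

(C1) no plane meets the four cells at the ends of two disjoint edges of the spider;

(C2) no plane meets $Q_o$ and three of the cells $Q_{i,1}$.

\noindent
Every path with three nodes extends to a path with four nodes. So (C1) implies that

(C3) no line meets the cells of three consecutive nodes.

\noindent
By (C1) and (C3), the cells are pairwise disjoint.
Call the convex hull of $Q_v\cup Q_w$ the \emph{tube} of the edge $vw$.
By (C1), disjoint edges have disjoint tubes.

The following lemma will be proved in Section~5.

\begin{lem}\label{spider}
Let $\e>0$, $q\ge3$, $N\ge1$ and $L=\lceil\log 2q\rceil$.
There is $C$ with the following property.
Every linear graph $G$ with $n$ vertices and at least $Cn^{3/2+\e}$ edges admits
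a clean system of cells, a set $S\subset Q_o$ of $N$ vertices and vertices $h_1,\dots,h_q$
such that each $s\in S$ is joined to each $h_i$ by a path
$s=p_0,p_1,\dots,p_L=h_i$ with $p_r\in Q_{i,r}$.
\end{lem}

\subsection{Retraction of a pair of paths}
In the situation of Lemma~\ref{spider}, suppose that $s_1,\dots,s_t\in S$ satisfy
\eqref{sign} for all choices of $w_1\in Q_{1,1},\dots,w_k\in Q_{k,1}$.
For each $j\le k$ take the paths from $s_{a_j}$ and $s_{b_j}$ to $h_j$, and stop them
at their first common vertex. These paths and the points $s_a$ form a subgraph $\Gamma$ of $G$.

\begin{lem}\label{retract}
The graph $\Gamma$ is isotopic to $H$.
\end{lem}
\begin{proof}
If a triangle meets a graph only in two of its sides, these sides can be replaced
by the third one. All our triangles have their corners at vertices of $G$.
So a triangle contains no other vertex, and a segment with exactly one end at a corner meets
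the triangle only there.

We treat the legs one at a time. Let $p_0,\dots,p_r$ and $p'_0,\dots,p'_r$ be the
two paths in leg $j$, where $p_r=p'_r$. If $r=1$, there is nothing to do. Otherwise we
alternate two steps.

\emph{Step 1: $p_r=p'_r$ and $r\ge2$.}
The triangle $p_{r-1}p_rp'_{r-1}$ lies in the tube of $(j,r-1)(j,r)$.
Apart from its own sides, only the edges $p_{r-2}p_{r-1}$ and $p'_{r-2}p'_{r-1}$ can meet it,
and they do so only at its corners. We remove $p_r$. The two paths are now shorter, and
their last vertices are joined by a segment.

\emph{Step 2: the last vertices $p_r\ne p'_r$ are joined by a segment.}
We show that one of them can be removed, which makes the paths end at a common vertex again.
Use the triangle $p_{r-1}p_rp'_r$ or the triangle $p'_{r-1}p_rp'_r$.

Let $r\ge2$. Only the edge $p'_{r-2}p'_{r-1}$ can obstruct the first triangle, and only
$p_{r-2}p_{r-1}$ can obstruct the second. If both do, then
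\begin{align*}
(1-\lambda)p'_{r-1}+\lambda p'_{r-2}&=(1-\mu)p_{r-1}+\mu c,\\
(1-\lambda')p_{r-1}+\lambda' p_{r-2}&=(1-\mu')p'_{r-1}+\mu' c'
\end{align*}
for some $c,c'\in Q_{j,r}$ and $\lambda,\mu,\lambda',\mu'\in[0,1]$.
By (C3) we have $\lambda',\mu<1$. Also $\lambda+\mu>0$, since $p_{r-1}\ne p'_{r-1}$.
Multiply the equations by $1-\lambda'$ and $1-\mu$, respectively, and add them.
The point $p_{r-1}$ cancels. What remains is a non-trivial affine dependence between
$p'_{r-1}$, a point of $Q_{j,r-2}$ and a point of $Q_{j,r}$. This contradicts (C3).

Let $r=1$. The first triangle consists of segments from $s_{a_j}$ to points of $Q_{j,1}$.
Only the first edges of other legs could obstruct it. Such an edge either starts at
the corner $s_{a_j}$ or misses the triangle by \eqref{sign}.

In the end, leg $j$ becomes a broken line $s_{a_j}w_js_{b_j}$ with $w_j\in Q_{j,1}$.
It remains to apply Lemma~\ref{model}.
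\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Apply Lemma~\ref{spider} with $q=4k+2$ and a large $N$. Order $S$ arbitrarily and take $s<s'$ in $S$.
By (C2), each plane through the line $ss'$ meets at most two of the cells $Q_{i,1}$.
Fix one such plane. At least $2k$ of these cells lie strictly on one side of it.
Each of them occupies an interval of angles in $(0,\pi)$ about the line $ss'$,
and no angle belongs to three intervals. Such a family of intervals splits into two families of
disjoint intervals, so some $k$ of them are pairwise disjoint.

Colour the pair $\{s,s'\}$ by the list of these $k$ legs in order of increasing angle.
There are at most $q^k$ colours. If $N$ is large, Ramsey's theorem gives
$s_1<\dots<s_t$ all of whose pairs have the same colour.
Renumber the legs of this colour $1,\dots,k$. Then \eqref{sign} holds for all $w_i\in Q_{i,1}$,
and Lemma~\ref{retract} gives a copy of $H$ with at most $2kL$ edges. \qed

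\section{Dense book graphs}

\subsection{Unimodal paths}
Give each edge of a book graph its own page, and order the edges by the angle of the page,
measured from an empty page.
A path is \emph{increasing} if its edges increase. It is \emph{unimodal} if they first
increase and then decrease.

\begin{lem}\label{unimodal}
Let $s_1,\dots,s_t$ be vertices of a book graph, listed along $\al$, and let
$P_j$ be a unimodal path from $s_{a_j}$ to $s_{b_j}$ for $j=1,\dots,k$.
Suppose that the inner vertices of these paths are all distinct and differ from the $s_a$.
Suppose also that all edges of $P_i$ precede all edges of $P_j$ for $i<j$.
Then the paths and the points $s_a$ form a graph isotopic to $H$.
\end{lem}
\begin{proof}
The paths lie in $k$ wedges that meet only along $\al$.
At each inner vertex of $P_j$, replace the corner by a small arc around $\al$ inside the wedge.
After a slight tilting of the edges, the angle has exactly one critical point on $P_j$, a maximum.
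So $P_j$ is a one-bridge arc in the wedge, which is a ball after adding the point at infinity.
Such an arc is unknotted. Hence an isotopy of the wedge, fixed on its boundary, moves $P_j$ into one page.
The result has the code of $H$.
\end{proof}

\subsection{Splitting off a wedge}
Until the end of Subsection~4.3, $G$ is a bipartite book graph on $n\ge4$ vertices that has no
multiple edges and does not contain $H$.
The \emph{density} of a subgraph is its number of edges divided by its number of vertices.
A vertex \emph{reaches} the ends of all increasing paths that start at it.
For $d\ge1$ and $F\ge t^2$, consider the following property.

\smallskip\noindent
$\mathcal P(d,F)$: \emph{for every subgraph of density at least $d$ and any sides $X,Z$
of $G$, possibly equal, some vertex of $Z$ reaches at least $F$ vertices of $X$ within the subgraph.}
\smallskip

The property $\mathcal P(t^2+1,t^2)$ holds. Indeed, pass to a subgraph of minimum degree at least
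$t^2+1$ and take a vertex $y\notin X$ in it. Start either at $y$ or at the other end of the first edge at $y$.

Put $\Lambda=300\log n$.

\begin{lem}\label{peel}
Assume $\mathcal P(d,F)$ and fix a side $X$. Let $G_1$ be a subgraph of density at least $\Lambda D$, where $D\ge d$.
Then there are a subgraph $G_2\subset G_1$ of density at least $D$, a side $Y$, and a set
$T$ of vertices of $G_1$ outside $G_2$ with the following property.
Each vertex of $G_2$ in $Y$ reaches at least $F$ vertices of $X\cap T$ by paths in $G_1$
whose edges follow all edges of $G_2$ and whose other vertices lie in $T$.
\end{lem}
\begin{proof}
Put $\Delta=130D$. A threshold in the order divides the edges into \emph{early} and \emph{late} ones.
Let $d^-(v)$ and $d^+(v)$ count those at $v$.
We first find a subgraph $G'\subset G_1$, with $M\ge1$ vertices, and a threshold such that in $G'$
$$\sum_v\min\{d^-(v),d^+(v)\}\ge\Delta M .$$
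We use the halving argument familiar from ordered Tur\'an problems, cf.~\cite{PT}.
Suppose there is no such subgraph. We claim that a subgraph with at most $2^j$ edges has density at most $\Delta(j+1)$.
This is clear for $j=0$. For $j>0$, split the edges at the median, and assign each vertex to a half
that contains at least half of its edges. The edges with an end assigned to the other half are counted by the sum above.
The remaining edges form two vertex-disjoint subgraphs with at most $2^{j-1}$ edges each, and the claim follows by induction.
Since $G_1$ has at most $n^2/4$ edges, its density is at most $2\Delta\log n<\Lambda D$. This is a contradiction.

One side $Y$ contributes at least $\Delta M/2$ to the sum.
At each $a\in Y$ choose $\min\{d^-(a),d^+(a)\}$ disjoint pairs $(e,e')$ of an early and a late edge.
At each $b\notin Y$ list the chosen late edges in order and group consecutive ones into disjoint pairs $e'<e''$.
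Add to each such pair the early partner $e$ of $e'$.
We get at least $(\Delta-2)M/4$ paths $c\,a\,b\,a'$ with edges $e<e'<e''$.
They have distinct first edges and distinct last edges.

Choose a random set $T$ of vertices of $G'$, and keep a path if $c,a\notin T$ and $b,a'\in T$.
For some $T$, at least $(\Delta-2)M/64\ge 2DM$ paths are kept.
Call a kept path \emph{good} if $b$ reaches at least $F$ vertices of $X$ inside $G'[T]$ using only edges that follow $e'$.
Otherwise call it \emph{bad}.

There are fewer than $dM$ bad paths. Otherwise $\mathcal P(d,F)$ applies to the subgraph formed by their last edges.
It gives a vertex $b\notin Y$ that reaches $F$ vertices of $X$ in this subgraph.
Then the bad path through $b$ with the earliest middle edge would be good.

So at least $DM$ paths are good. Their first edges form the required graph $G_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{books}}
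We show that
\begin{equation}\label{step}
\mathcal P(d,F)\quad\Longrightarrow\quad\mathcal P\bigl(\Lambda^{2k}d,\;F^{1+1/2k}\bigr),
\end{equation}
where $1/2k$ means $1/(2k)$.
Take a subgraph of density at least $\Lambda^{2k}d$ and sides $X,Z$.
Apply Lemma~\ref{peel} $2k-1$ times in succession, ending with a graph $G^*$ of density at least $d$.
Some $k$ of these applications give the same side $Y$.
Their sets $T_1,\dots,T_k$ are disjoint from each other and from $G^*$.
The corresponding paths use $k$ disjoint intervals of the edge order, all following $G^*$.
We number the sets $T_j$ in the order of these intervals.

By $\mathcal P(d,F)$, some $z\in Z$ reaches within $G^*$ a set $U\subset Y$ with $|U|\ge F$.
Each $u\in U$ reaches $F$ vertices of $X$ through each $T_j$, and $z$ reaches these vertices too.
Suppose that $z$ reaches fewer than $F^{1+1/2k}$ vertices of $X$ in all.
By averaging, some $h_1\in T_1$ is reached through $T_1$ from a fraction at least $F^{-1/2k}$ of $U$.
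Keep only these vertices of $U$, and repeat for $T_2,\dots,T_k$.
At least $\sqrt F\ge t$ vertices remain. List $t$ of them along $\al$ as $s_1,\dots,s_t$.

For each $j$, take the increasing paths from $s_{a_j}$ and $s_{b_j}$ to $h_j$.
Cut both at the first vertex of the former that lies on the latter. Together they form a unimodal path.
By Lemma~\ref{unimodal}, $G$ contains $H$. This contradiction proves \eqref{step}.

Start from $\mathcal P(t^2+1,t^2)$ and apply \eqref{step} $2k\lceil\log\log n\rceil$ times.
Since $(1+1/2k)^{2k}\ge2$, the final value of $F$ exceeds $n$.
So the density of $G$ is less than the final value of $d$.
Every graph has a bipartite subgraph with at least half of its edges, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{grid}}
Project the moment curve to the parabola $(x,x^2)$.
If $a<b<c<d$, then the chord $bd$ passes over the chord $ac$.
So, if the edges are ordered by their left ends, later edges always pass over earlier ones.
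Straighten the parabola to the axis and lift the edges into nearby pages in this order.
We obtain a book graph with the same diagram, and Theorem~\ref{books} applies.

Given a matrix, put its columns and then its rows, in order, on the moment curve.
Join a column to a row when the entry is 1. Condition \eqref{sign} holds by Vandermonde's formula.
By Lemma~\ref{model}, a union of disjoint cycles in this graph is an arc presentation
whose vertices are columns and whose pages are rows.
By \cite{Cr}, this is the link of the corresponding grid diagram, up to a mirror image fixed by conventions.
The mirror image of $H$ has a code with the same $t$ and $k$, so the second statement follows. \qed

\section{Proof of Lemma~\ref{spider}}

In Subsection~5.1 we pass to a subgraph with no dense parts.
Claims~\ref{plane}--\ref{stable} show that a random spider in this subgraph has a clean system of cells.
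In Subsection~5.4 we find the common ends $h_i$.

We may assume $\e<1/2$. Put
$$\beta=3/4+\e/2,\qquad \gamma=2\beta-1=1/2+\e .$$
All partitions below have a size bounded in terms of $\e$ and $q$.
We choose a constant $R\ge1$ larger than these sizes, and then choose $C$ large.

\subsection{A subgraph with no dense parts}
We use a variant of the regularization of Erd\H os and Simonovits \cite{ES}. Put
$$\psi(x,y)=\max\{(xy)^\beta,\;R^{\beta-1}xy^\gamma,\;R^{\beta-1}x^\gamma y\}.$$
Choose disjoint non-empty vertex sets $A,B$ with $|A|\ge|B|$ that maximize $e(A,B)/\psi(|A|,|B|)$.
Here $e(A,B)$ is the number of edges between them. Since $\psi(n,n)=n^{3/2+\e}$, the maximum is at least $C/2$.
Write $e=e(A,B)$, $m=|B|$, $d_A=e/|A|$ and $d_B=e/|B|$. Then
$$\min\{m,d_B\}\ge d_A\ge CR^{\beta-1}/2,$$
so these numbers are as large as we wish.
The \emph{measure} of a subset of $A$ or $B$ is the fraction of that side it occupies.
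For $U\subset A$ and $W\subset B$ put $\omega(U,W)=e(U,W)/e$.

\begin{claim}\label{sparse}
If $U$ and $W$ have measures at most $u$ and $w$, then
\begin{align}
\omega(U,W)&\le\max\{u,w\}\,\min\{u,w\}^\gamma,\label{s1}\\
\omega(U,W)&\le(uw)^\beta\qquad\text{if }u\le w\le Ru.\label{s2}
\end{align}
\end{claim}
\begin{proof}
Let $x=|A|$ and $y=|B|$. By maximality, $\omega(U,W)\le\psi(ux,wy)/\psi(x,y)$.
The three terms of $\psi$ are multiplied by $(uw)^\beta$, $uw^\gamma$ and $u^\gamma w$. This gives \eqref{s1}.
If $u\le w\le Ru$, then $uw^\gamma\le(uw)^\beta$, and the third term of $\psi(ux,wy)$ equals
$$(uwxy)^\beta\Bigl(\frac{wy}{Rux}\Bigr)^{1-\beta}\le(uw)^\beta(xy)^\beta .$$
This gives \eqref{s2}.
\end{proof}

For a vertex $y$, let $d(y)$ be $d_A$ or $d_B$ according to its side.
On each side, the vertices of degree greater than $16d(y)$ have measure at most $1/16$.
By \eqref{s1} they carry at most $e/4$ edges. Delete them.
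Then delete, one by one, vertices of degree less than $d(y)/8$. This loses at most $e/4$ more edges.
The remaining bipartite graph $G_0$ has at least $e/4$ edges, and all its degrees lie in $[d(y)/8,\,16d(y)]$.

Let the nodes of a finite tree have types $A$ and $B$, with adjacent nodes of different types.
Define a random map $v\mapsto x_v$ into $G_0$ as follows. Send one edge of the tree to a uniformly random edge of $G_0$,
respecting types. Then send each further node to a uniformly random neighbour of the image of its predecessor.
The distribution does not depend on the initial edge.
Two distinct nodes have the same image with probability at most $8/d_A$.

\subsection{Coverings by cells}
A \emph{covering} is a partition of the vertices of $G_0$, together with an open convex polytope containing each part.
These polytopes are its \emph{cells}; they may overlap. We write $Q(x)$ for the cell of the part containing $x$.
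A covering is \emph{bounded} if its numbers of cells and corners are bounded in terms of $\e$, the tree,
and the error probability $\eta$ under discussion.
A common refinement of boundedly many bounded coverings, obtained by intersecting parts and cells, is bounded.

A point is \emph{generic} if it lies on no plane through three vertices of $G$.
By shrinking and perturbing the cells, we can make all their corners generic.

We need Matou\v sek's partition theorem \cite{Mat}.
\emph{For $2\le s<M$, any $M$ points of $\R^D$ can be divided into parts of size at least $s$ and less than $2s$,
each lying in a relatively open simplex, so that every hyperplane crosses $O((M/s)^{1-1/D})$ of the simplices.}
Here a hyperplane \emph{crosses} a simplex if it meets the simplex but does not contain it, and simplices may be unbounded.
The use of partitions to fix orientations is in the spirit of \cite{BV, FPS}.

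\begin{claim}\label{plane}
Let $v,v'$ be adjacent nodes. Let $\Pi$ be a random plane that is conditionally independent of $x_v$ given $x_{v'}$.
Suppose that

\emph{(a)} $v$ has type $A$, or

\emph{(b)} $\Pi$ always passes through a given generic point $z$.

\noindent
Then for every $\eta>0$ there is a bounded covering for which $\Pi$ meets $Q(x_v)$ with probability at most $\eta$.
\end{claim}
\begin{proof}
Let $K$ be a large constant and $u=4/K$. Let $M$ be the number of vertices of $G_0$ on the side of $v$,
and put $s=\lceil M/K\rceil$. We may assume $s\ge4$.

In case (a), apply the partition theorem to these vertices with $D=3$.
In case (b), divide them by a plane through $z$ that contains no vertex.
Project each half from $z$ to a parallel plane, apply the theorem with $D=2$, and take the open cones over the triangles.
A half with at most $s$ points is left as one part, with a half-space as its cell.
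By general position, all simplices have full dimension.
Intersect the cells with a large open cube, and use the cube as the cell of the other side.

We get at most $2K$ parts on the side of $v$, each of measure at most $u$.
The plane $\Pi$ meets $O(K^{2/3})$ cells in case (a) and $O(K^{1/2})$ cells in case (b).

Since $\beta>3/4$, we can fix $\sigma$ with $2/3<\sigma<2-1/\beta$.
Put $\lambda=K^{-\sigma}$ in case (a) and $\lambda=2u^\gamma$ in case (b).
Call an edge from a vertex $y$ into a part $U$ \emph{heavy} if $y$ has more than $\lambda d(y)$ neighbours in $U$.
Given $x_{v'}$ and $\Pi$, the step to $x_v$ enters a given part by a non-heavy edge with probability at most $8\lambda$.
So the probability that the step is non-heavy and $\Pi$ meets $Q(x_v)$ is $O(K^{2/3-\sigma})$ or $O(K^{1/2-\gamma})$.
Both tend to zero as $K$ grows.

It remains to count heavy edges. Fix a part $U$. Let $w$ be the measure of the set of vertices $y$ with heavy edges into $U$,
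and let $\omega e$ be the number of these edges. Then $\omega\ge\lambda w$.
If $w\le u$, then $\omega\le u^{1+\gamma}$ by \eqref{s1}.
In case (b), the inequality $w>u$ is impossible, since \eqref{s1} would give $\omega\le wu^\gamma<\lambda w$.
In case (a), let $w>u$. As $R\ge K$, inequality \eqref{s2} gives $\omega\le(u\omega/\lambda)^\beta$. Hence
$$\omega\le(u/\lambda)^{\beta/(1-\beta)}=O\bigl(K^{-(1-\sigma)\beta/(1-\beta)}\bigr)=o(1/K)$$
by the choice of $\sigma$. Summing over the parts, we see that the step is heavy with probability $o(1)$ as $K$ grows.
\end{proof}

\subsection{Stable quadruples}
A \emph{quadruple} consists of $r$ distinct nodes and $4-r$ generic points.
Substitute these points into $[\cdot,\cdot,\cdot,\cdot]$, and let the argument of each node $v$ run over $Q(x_v)$.
The quadruple is \emph{stable} if for every $\eta>0$ there is a bounded covering for which, with probability at least $1-\eta$,
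the resulting function does not take both signs. The bounds must not depend on the generic points.

Suppose a function on a product of open convex sets is affine in each argument and does not take both signs.
Then it is either identically zero or nowhere zero, as one sees by varying one argument at a time.
Four distinct vertices of $G$ are not coplanar. So for a stable quadruple of four nodes we can arrange that,
with probability as close to 1 as we wish, no plane meets the four cells.

\begin{claim}\label{induct}
Let $v$ be a node of a quadruple, and let $\Pi$ be a plane through the other three images or points,
chosen as a function of them. Suppose that

\emph{(i)} for every $\eta>0$ there is a bounded covering for which $\Pi$ meets $Q(x_v)$ with probability at most $\eta$;

\emph{(ii)} the quadruples obtained by replacing $v$ with a generic point are stable.

\noindent Then the quadruple is stable.
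\end{claim}
\begin{proof}
Take the covering from (i), with generic corners, and let $J$ be the number of its corners.
For each corner take a covering from (ii) with error $\eta/J$. With probability at least $1-2\eta$ no exceptional event occurs.
Assume this.

Write the determinant as $f(y,z)$, where $z$ is the argument of $v$. Let $y_0$ be the tuple of actual values of the other arguments.
The function $f(y_0,\cdot)$ is identically zero or has zero set $\Pi$.
So, changing the sign of $f$ if necessary, $f(y_0,z)\ge0$ at all corners $z$ of the cell of $x_v$ in the first covering.
For each such corner, $f(\cdot,z)$ does not take both signs on the product of the other cells, and this product contains $y_0$.
By the remark above, $f(\cdot,z)\ge0$ on this product.
Since $f$ is affine in $z$, we have $f\ge0$ on the product of all the cells of the common refinement.
\end{proof}

\begin{claim}\label{stable}
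The following quadruples are stable:

\emph{(a)} those with at most three nodes;

\emph{(b)} four nodes spanning a subtree that has a leaf of type $A$;

\emph{(c)} the four ends of two disjoint edges.
\end{claim}
\begin{proof}
(a) Use induction on the number $r$ of nodes, the case $r=0$ being trivial.
Let $v$ be a leaf of the subtree spanned by the nodes, and let $v'$ be its neighbour in this subtree (any neighbour if $r=1$).
Given $x_{v'}$, the other images are independent of $x_v$. Apply Claims~\ref{plane}(b) and~\ref{induct}.

(b) Argue in the same way with a leaf of type $A$, using Claim~\ref{plane}(a) and part (a).

(c) Let the edges be $ab$ and $cd$, where $a$ and $d$ are the ends of the path they span.
By (b), we may assume that $a$ and $d$ have type $B$. Then $b$ and $c$ have type $A$.
Attach a new leaf $a'$ to $b$. The quadruple $a,a',b,c$ is stable by (b), because $c$ is a leaf of the subtree it spans.
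So there is a bounded covering for which some plane meets its four cells with probability at most $\eta^2$.

Let $\Pi$ be a plane through $x_b,x_c,x_d$. It meets the cells of $b$ and $c$.
Hence it meets both $Q(x_a)$ and $Q(x_{a'})$ with probability at most $\eta^2$.
Given $x_b,x_c,x_d$, the vertices $x_a$ and $x_{a'}$ are independent and identically distributed.
By the Cauchy--Schwarz inequality, $\Pi$ meets $Q(x_a)$ with probability at most $\eta$.
Now apply Claim~\ref{induct} and part (a).
\end{proof}

\subsection{Common ends of the legs}
Apply the above to the spider, with root of type $B$.
The quadruples in (C1) and (C2) are stable by Claim~\ref{stable}(c) and (b).
So there is one bounded covering for which the cells $Q(x_v)$ form a clean system with probability at least $1/2$.
Since the number of parts is bounded, we can fix parts $W_v$ whose cells form a clean system and for which
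$$\Pr(x_v\in W_v\text{ for all }v)\ge p,$$
where $p>0$ depends only on $\e$ and $q$. Put $\theta=p/2^{L+4}$.

\begin{claim}\label{prune}
There are sets $X_v\subset W_v$ such that $|X_o|\ge pm/128$ and, whenever $w$ is a child of $v$,
every $y\in X_v$ has at least $\theta d(y)$ neighbours in $X_w$.
\end{claim}
\begin{proof}
Let $\varphi_v(y)$ be the probability, given $x_v=y$, that all descendants of $v$ are mapped into their parts.
For $v$ at distance $j$ from the root, put
$$X_v=\{y\in W_v:\varphi_v(y)\ge p/2^{j+1}\}.$$
Then $x_o\in X_o$ with probability at least $p/2$. Each value of $x_o$ has probability at most $16d_B/(e/4)=64/m$.
This gives the first statement.
If $y\in X_v$ and a fraction $\xi$ of its neighbours lies in $X_w$, then
$p/2^{j+1}\le\varphi_v(y)\le\xi+p/2^{j+2}$.
So $\xi\ge p/2^{L+1}$. Since the degree of $y$ is at least $d(y)/8$, the second statement follows.
\end{proof}

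\begin{proof}[\bf Proof of Lemma~\ref{spider}]
Let $w$ be a child of $v$. Take a subset of $X_v$ of measure $\rho>0$, and let its set of neighbours in $X_w$ have measure $\rho'$.
By Claim~\ref{prune} and \eqref{s1},
$$\theta\rho\le\max\{\rho,\rho'\}\,\min\{\rho,\rho'\}^\gamma .$$
So $\rho'\ge\theta^{1/\gamma}$ or $\rho'\ge\theta\rho^{1-\gamma}$. As $\gamma>1/2$, in both cases $\rho'\ge\theta^2\sqrt\rho$.

Start from one vertex of $X_o$, so that $\rho=1/m$, and go along the $i$-th leg.
After $L$ steps, the ends of the paths through $X_{i,1},\dots,X_{i,L}$ form a set of measure at least
$$\theta^4m^{-2^{-L}}\ge\theta^4m^{-1/(2q)}=:\delta .$$
By averaging, some vertex $h_1$ is such an end in the first leg for a fraction at least $\delta$ of $X_o$.
Keep only these vertices of $X_o$, and repeat for the other legs to obtain $h_2,\dots,h_q$.
The number of remaining vertices is at least
$$\delta^q|X_o|\ge\theta^{4q}p\sqrt m/128 .$$
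This exceeds $N$ when $C$ is large. Any $N$ of these vertices form the set $S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} I.~B\'ar\'any, P.~Valtr, A positive fraction Erd\H os--Szekeres theorem,
Discrete Comput. Geom. 19 (1998), 335--342.

\bibitem{CG} J.~H.~Conway, C.~McA.~Gordon, Knots and links in spatial graphs,
J. Graph Theory 7 (1983), 445--453.

\bibitem{Cr} P.~R.~Cromwell, Embedding knots and links in an open book I: Basic properties,
Topology Appl. 64 (1995), 37--58.

\bibitem{Dy} I.~A.~Dynnikov, Three-page approach to knot theory. Encoding and local moves,
Funct. Anal. Appl. 33 (1999), 260--269.

\bibitem{ES} P.~Erd\H os, M.~Simonovits, Some extremal problems in graph theory,
in: Combinatorial Theory and its Applications I, North-Holland, 1970, 377--390.

\bibitem{FPS} J.~Fox, J.~Pach, A.~Suk, A polynomial regularity lemma for semialgebraic hypergraphs
and its applications in geometry and property testing, SIAM J. Comput. 45 (2016), 2199--2223.

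\bibitem{JJMM} B.~Janzer, O.~Janzer, V.~Magnan, A.~Methuku,
Tight general bounds for the extremal numbers of 0-1 matrices, arXiv:2403.04728.

\bibitem{KLNS} P.~Keevash, J.~Long, B.~Narayanan, A.~Scott,
A universal exponent for homeomorphs, arXiv:2004.02657.

\bibitem{KP} A.~Kostochka, L.~Pyber, Small topological complete subgraphs of ``dense'' graphs,
Combinatorica 8 (1988), 83--86.

\bibitem{KST} T.~K\H ov\'ari, V.~T.~S\'os, P.~Tur\'an, On a problem of K.~Zarankiewicz,
Colloq. Math. 3 (1954), 50--57.

\bibitem{Ku} V.~Kurlin, Three-page encoding and complexity theory for spatial graphs,
J. Knot Theory Ramifications 16 (2007), 59--102.

\bibitem{KV} V.~Kurlin, V.~Vershinin, Three-page embeddings of singular knots,
Funct. Anal. Appl. 38 (2004), 14--27.

\bibitem{LNY} J.~Long, B.~Narayanan, C.~Yap,
Simplicial homeomorphs and trace-bounded hypergraphs, arXiv:2011.08167.

\bibitem{Mad} W.~Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen,
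Math. Ann. 174 (1967), 265--268.

\bibitem{Mat} J.~Matou\v sek, Efficient partition trees, Discrete Comput. Geom. 8 (1992), 315--334.

\bibitem{Mi} M.~S.~Miyauchi, Topological Ramsey theorem for complete bipartite graphs,
J. Combin. Theory Ser. B 62 (1994), 164--179.

\bibitem{Ne} S.~Negami, Ramsey theorems for knots, links and spatial graphs,
Trans. Amer. Math. Soc. 324 (1991), 527--541.

\bibitem{PT} J.~Pach, G.~Tardos, Forbidden paths and cycles in ordered graphs and matrices,
Israel J. Math. 155 (2006), 359--380.

\bibitem{RA} J.~L.~Ram\'\i rez Alfons\'\i n, Spatial graphs, knots and the cyclic polytope,
Beitr\"age Algebra Geom. 49 (2008), 301--314.

\end{thebibliography}

\end{document}
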